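\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\spincs}{\mathfrak{s}}
\newcommand{\CFm}{\operatorname{CF}^-}
\newcommand{\CFi}{\operatorname{CF}^\infty}
\newcommand{\HFm}{\operatorname{HF}^-}
\newcommand{\HFp}{\operatorname{HF}^+}
\newcommand{\HFi}{\operatorname{HF}^\infty}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\conn}{\mathbin{\#}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
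\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Correction terms of cross-sections via group cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Ruberman showed that a twisted Heegaard Floer correction term of a cross-section of a homology $S^1\times S^3$ is an invariant of the ambient $4$-manifold. We give a short proof of their theorem, including the computation of $\HFi$ that is needed to define the invariant. The correction term is read off from the cohomology of a lattice acting on the totally twisted Floer complex, and $2$-handles are treated by doubling. The proof uses no surgery exact triangle, no knot Floer homology, and no results on triple cup products.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth, closed, oriented $4$-manifold with the integral homology of $S^1\times S^3$. A generator of $H_3(X)$ is represented by many connected, embedded $3$-manifolds, called \emph{cross-sections}, and any quantity that they share is an invariant of $X$. Fr{\o}yshov \cite{Froyshov} showed that the cross-sections which are rational homology spheres all have the same monopole $h$ invariant, and his argument also applies to the correction term of Ozsv\'ath and Szab\'o \cite{OSzAbsolute}. However, $X$ may have no cross-section of this kind.

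Levine and Ruberman \cite{LR} dealt with arbitrary cross-sections by using twisted coefficients, building on work of Behrens and Golla \cite{BG}. A cross-section $Y$ lifts to the infinite cyclic cover $\tilde X$, where it bounds a noncompact submanifold $L_Y$. The group $A=H^1_c(L_Y)$ is a summand of $H^1(Y)$, and they define a normalized correction term $\tilde d(Y,\spincs_X;M_A)$ with coefficients in $M_A=\F[H^1(Y)/A]$. Here $\F=\Z/2$, and $\spincs_X$ is the unique spin$^c$ structure on $X$. The purpose of this paper is to give a simpler proof of their main theorem, which appears in its precise form as Theorem \ref{thm:main}.

\begin{theorem}[Levine--Ruberman]\label{thm:intro}
The number $\tilde d(Y,\spincs_X;M_A)$ is defined for every cross-section $Y$. It depends only on the oriented diffeomorphism type of $X$ together with the class $[Y]\in H_3(X)$.
\end{theorem}

The only earlier proof that we know is the original one. It begins with a twisted surgery exact triangle, from which it derives a twisted mapping cone formula for knot surgery, passing through $U$-completed complexes and extending the formula to rationally null-homologous knots. Together with Lidman's computation of $\HFi$ \cite{Lidman}, this shows that the invariant is defined. The coefficient modules and the $H_1$ actions are then followed through four kinds of handle attachment.

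Two observations replace this machinery. First, instead of changing coefficients to $M_A$, we keep the totally twisted complex and let $A$ act on it. The correction term is the highest grading of a non-torsion class that lifts to the cohomology of the group $A$. This description makes sense for any lattice mapping to $H^1(Y)$, so one lattice can be used at both ends of a cobordism. It also explains why the invariant is defined: $A$ is compactly supported, so it acts trivially on the complex of a cross-section far out in $L_Y$. Second, the two kinds of $2$-handle that occur in $\tilde X$ are reverses of one another. Stacking them gives a double, and after the two handles of the double are interchanged, each can be cancelled. One application of the composition law to this picture settles both kinds. The Floer theory that we quote consists of four foundational facts, listed in Section \ref{subsec:HF}, and the definition of the $H_1$ action.

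Several ideas are borrowed. We keep the outline of \cite{LR}, in which an inequality between disjoint cross-sections is proved one handle at a time and then applied to translates. The handle-by-handle method goes back to \cite[Section 9]{OSzAbsolute}. Behrens and Golla \cite[Section 4]{BG} obtained nonvanishing results for twisted $2$-handle maps from an exact triangle, and what we add to these in Proposition \ref{prop:double} is mainly the proof. They also used the Koszul resolution to compare twisted and untwisted homology. Doubling a cobordism to control its Floer map is an idea of Zemke \cite{Zemke} and of Daemi, Lidman, Vela-Vick, and Wong \cite{DLVW}; our argument can be viewed as a twisted relative of the formula for surgery on a loop in \cite{DLVW}. We do not reprove the other results of \cite{LR}, such as those on general coefficient modules or on open manifolds without a deck transformation.

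\section{The double of a \texorpdfstring{$2$}{2}-handle}\label{sec:double}

After collecting the facts that we quote, we prove in this section the one nonvanishing statement for cobordism maps on which the rest of the paper depends.

\subsection{Heegaard Floer preliminaries}\label{subsec:HF}

All $3$-manifolds are closed, connected, oriented, and spin, and all cobordisms are connected and spin. Floer homology is taken over $\F$, in the spin$^c$ structure determined by the spin structure, which we omit from the notation. Ordinary (co)homology has integer coefficients unless we say otherwise.

Write $\HH_Y=\F[H^1(Y)]$. The totally twisted complex $\CFm(Y;\HH_Y)$ is finitely generated and free over $\HH_Y[U]$. It has an absolute $\Q$-grading, which is preserved by $H^1(Y)$ and lowered by $2$ by $U$. Tensoring with an $\HH_Y$-module $M$ gives $\CFm(Y;M)$, and inverting $U$ gives $\CFi(Y;M)$. We set
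\[
C(Y)=\CFm(Y;\HH_Y),\quad\text{with all gradings raised by } 2+\tfrac12 b_1(Y).
\]
For any complex $C$ over $\F[U]$, write $H^\infty(C)=U^{-1}H_*(C)$. A class in $H_*(C)$ is \emph{non-torsion} if it is nonzero in $H^\infty(C)$.

The following facts are due to Ozsv\'ath and Szab\'o. See also \cite[Section 2]{JM} for an exposition of the twisted theory.

\begin{enumerate}[label=(HF\arabic*),leftmargin=*,itemsep=4pt]
\item\label{HF1} \cite[Theorem 10.12]{OSzProperties} We have $H^\infty(C(Y))\cong\F[U,U^{-1}]$, with trivial action of $H^1(Y)$.

\item\label{HF2} \cite[Theorem 3.8 and Section 7]{OSz4Manifold} For a cobordism $W\colon Y_1\to Y_2$ and an $\HH_{Y_1}$-module $M$, put\footnote{This is the usual module $M\otimes_{\HH_{Y_1}}\F[K(W)]$, since $K(W)$ is the cokernel of $H^1(W)\to H^1(Y_1)\oplus H^1(Y_2)$. Signs are chosen so that a product cobordism leaves $M$ unchanged.}
\[
M(W)=M\otimes_{\F[H^1(W)]}\HH_{Y_2}.
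\]
There is an $\F[U]$-linear chain map $F_W\colon\CFm(Y_1;M)\to\CFm(Y_2;M(W))$ of degree $-(2\chi(W)+3\sigma(W))/4$, which by construction is natural in $M$. The induced map on homology is an invariant of $W$, up to the actions of $H^1(Y_1)$ and $H^1(Y_2)$. It is an isomorphism when $W$ is a product.

\item\label{HF3} \cite[Theorem 3.9]{OSz4Manifold}, \cite[Theorem 2.9]{JM} If $W\colon Y_1\to Y_3$ is the composite of $W_1$ and $W_2$, then for suitable representatives,
\[
F_W=\Pi\circ F_{W_2}\circ F_{W_1}
\]
on homology, where $\Pi$ is induced by a projection $M(W_1)(W_2)\to M(W)$. We need only the case where $M$ is the group ring of a quotient of $H^1(Y_1)$. Then $M(W_1)(W_2)$ is the group ring of an abelian group, $M(W)$ is the group ring of the subgroup generated by the images of $H^1(Y_1)$ and $H^1(Y_3)$, and $\Pi$ kills the group elements outside this subgroup.

\item\label{HF4} \cite[Proposition 6.4]{OSzProperties}, \cite[Section 4.3]{OSz4Manifold}; see also \cite[Section 2.3]{BG}. Let $Y^\#=Y\conn(S^1\times S^2)$, and let $s\in H^1(Y^\#)$ be dual to $\{\mathrm{pt}\}\times S^2$. For the standard connected sum diagram, $\CFm(Y^\#;\HH_{Y^\#})$ is the mapping cone of $1-s$ acting on $\CFm(Y;\HH_Y)[s^{\pm1}]$, and the $3$-handle map is the projection to the cokernel of $1-s$. Hence the $3$-handle map
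\[
\CFm(Y^\#;M[s^{\pm1}])\to\CFm(Y;M)
\]
is a quasi-isomorphism for every $\HH_Y$-module $M$. In particular, it gives a grading-preserving, $H^1(Y^\#)$-equivariant quasi-isomorphism $C(Y^\#)\to C(Y)$.
\end{enumerate}

\subsection{The nonvanishing result}

Let $V\colon Y\to Y'$ consist of one $2$-handle, attached along a knot $J$ of infinite order in $H_1(Y)$. Then $H_2(Y)\to H_2(V)$ is onto, so $\sigma(V)=0$, and $H^1(V)$ is the annihilator of $J$ in $H^1(Y)$. A closed surface having nonzero intersection number with $J$ shows that the meridian of $J$ is torsion in the homology of the knot exterior. The belt circle of the handle is therefore torsion in $H_1(Y')$, and so
\begin{equation}\label{eq:H1}
H^1(Y')\cong H^1(V)=\{h\in H^1(Y)\mid\gen{h,J}=0\}.
\end{equation}
Thus $b_1(Y')=b_1(Y)-1$, and $M(V)$ is simply $M$ with its scalars restricted.

\begin{proposition}\label{prop:double}
With $V$ as above, let $t\in H^1(Y)$ be any class with $\gen{t,J}\ne0$. There are $\F[H^1(V)][U]$-linear chain maps
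\[
C(Y)/(1-t)\xrightarrow{\ g\ }C(Y')\xrightarrow{\ f\ }C(Y),
\]
of degrees $-1$ and $0$ respectively, such that $fg$ is nonzero on $H^\infty$. In particular, by \ref{HF1}, $f$ is an isomorphism on $H^\infty$.
\end{proposition}

\begin{proof}
Let $\bar V\colon Y'\to Y$ be $V$ with the opposite orientation. Give $N=V\cup_{Y'}\bar V$ the doubled spin structure, and put $M=\HH_Y/(1-t)$.

By \eqref{eq:H1}, $M(V)$ is a free $\HH_{Y'}$-module of some finite rank $m$, and $\HH_{Y'}(\bar V)=\HH_Y$. So $F_V$, with coefficients in $M$, is an $m$-tuple of maps $g_j\colon C(Y)/(1-t)\to C(Y')$. Likewise $F_{\bar V}$, with coefficients in $M(V)$, is the direct sum of $m$ copies of a map $f\colon C(Y')\to C(Y)$. These maps are $H^1(V)$-equivariant by naturality. They have degree $-\frac12$ in the usual grading, and hence the stated degrees in ours. By \ref{HF3}, some $fg_j$ is nonzero on $H^\infty$ provided that
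\begin{equation}\label{eq:goal}
F_N\ne0\quad\text{on }\HFi(Y;M).
\end{equation}

The handle of $\bar V$ is attached along a $0$-framed meridian of $J$. Attaching this handle first, we write $N$ as a composite
\[
Y\xrightarrow{\ P\ }Y^\#\xrightarrow{\ Z\ }Y,
\]
where $P$ is the trace of $0$-surgery on an unknot and $Z$ is the trace of surgery on $J\subset Y^\#$. The meridian disk caps off to a sphere $S\subset Y^\#$ that meets $J$ once. Let $s$ be its dual class, so that $M(P)=M[s^{\pm1}]$. We also regard $M$ as the module $M[s^{\pm1}]/(1-s)$ over $\HH_{Y^\#}$.

Both handles can now be cancelled. If $P$ is followed by a $3$-handle attached along $S$, or if $Z$ is preceded by a $1$-handle with belt sphere $S$, the result is a product. The spin structure on $Y^\#$ extends over these extra handles, and for both composites $\Pi$ is the identity. So \ref{HF2}--\ref{HF4} give:
\begin{enumerate}[label=(\alph*)]
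\item $F_P\colon\HFi(Y;M)\to\HFi(Y^\#;M[s^{\pm1}])$ is an isomorphism;
\item $F_Z\colon\HFi(Y^\#;M)\to\HFi(Y;M)$ is onto.
\end{enumerate}
Here and below, coefficients at the outgoing end of $Z$ are obtained by restricting scalars to $H^1(Z)$, since \eqref{eq:H1} applies to $Z$ as well. By naturality, the exact sequence
\[
0\to M[s^{\pm1}]\xrightarrow{1-s}M[s^{\pm1}]\to M\to0
\]
gives a commutative diagram with exact bottom row:
\[
\begin{CD}
\HFi(Y^\#;M) @>>> \HFi(Y^\#;M[s^{\pm1}])\\
@V{F_Z}VV @VV{F_Z}V\\
\HFi(Y;M) @>>> \HFi(Y;M[s^{\pm1}]) @>{1-s}>> \HFi(Y;M[s^{\pm1}]).
\end{CD}
\]
By (a) and (b), the image of $F_ZF_P$ contains the kernel of $1-s$. This holds for every choice of representatives.

It remains to find an element of this kernel that survives $\Pi$. Let $n=|\gen{t,J}|$. The module $M[s^{\pm1}]$ is the group ring of $H^1(Y^\#)/\gen{t}$. Evaluation on $J$ shows that $H^1(Z)$ injects into this group, with coset representatives $1,s,\dots,s^{n-1}$. By \ref{HF1},
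\[
\HFi(Y;M[s^{\pm1}])=\bigoplus_{j=0}^{n-1}s^j\cdot\F[U,U^{-1}],
\]
and $s$ permutes the summands cyclically. The element $1+s+\dots+s^{n-1}$ is therefore in the kernel of $1-s$. The map $\Pi$ is the projection onto some of the summands, among them the one with $j=0$, so it does not kill this element. Now \ref{HF3} gives \eqref{eq:goal}.
\end{proof}

\section{Correction terms for lattice actions}\label{sec:delta}

We now attach a number $\delta$ to a complex with an action of a lattice. Its formal properties are immediate, and we identify it with $\tilde d$ at the end of the section.

\subsection{Construction}

By a \emph{lattice} we mean a free abelian group $A$ with a finite basis $a_1,\dots,a_k$. An \emph{$A$-complex} is a graded chain complex $(C,\partial)$ of $\F[A][U]$-modules in which $A$ has degree $0$ and $U$ has degree $-2$. Its Koszul complex is
\[
C^{hA}=C\otimes_\F\Lambda(\epsilon_1,\dots,\epsilon_k),\qquad
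D=\partial+\sum_i(1-a_i)\epsilon_i,
\]
where $\Lambda$ denotes the exterior algebra and each $\epsilon_i$ has degree $-1$. Setting every $\epsilon_i$ equal to zero defines a chain map $e_A\colon C^{hA}\to C$. Note that $C^{h(A\oplus B)}=(C^{hB})^{hA}$ and $e_{A\oplus B}=e_Be_A$.

Equivalently, $C^{hA}=\Hom_{\F[A]}(P_*,C)$, where $P_*$ is the Koszul resolution of $\F$. Its homology is thus the cohomology of the group $A$ with coefficients in $C$, and $e_A$ is restriction to the trivial subgroup; see \cite[Section VII.5]{Brown}.

\begin{definition}\label{def:delta}
Let $\delta(C,A)$ be the supremum of the gradings of homogeneous classes $x\in H_*(C^{hA})$ such that $e_A(x)$ is non-torsion, or $-\infty$ if there are none. Call $(C,A)$ \emph{standard} if $H^\infty(C^{hA})$ is freely generated over $\Lambda(\epsilon_1,\dots,\epsilon_k)\otimes\F[U,U^{-1}]$ by one homogeneous class $x$ with $e_A(x)\neq0$.

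Any homomorphism $A\to H^1(Y)$, injective or not, makes $C(Y)$ an $A$-complex. We then write $\delta(Y,A)=\delta(C(Y),A)$.
\end{definition}

\begin{lemma}\label{lem:formal}
Let $C$ be an $A$-complex.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a lattice $B$ acts on $C$ through a homomorphism $B\to A$, then $\delta(C,A)\le\delta(C,B)$. In particular, $\delta$ does not depend on the basis.
\item Let $\phi\colon C\to C'$ be a grading-preserving map of $A$-complexes that is an isomorphism on $H^\infty$. Then $\delta(C,A)\le\delta(C',A)$, with equality if $\phi$ is a quasi-isomorphism. Moreover, $(C,A)$ is standard if and only if $(C',A)$ is.
\item If $A$ acts trivially on $C$ and $H^\infty(C)\cong\F[U,U^{-1}]$, then $(C,A)$ is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the restriction map $H_*(C^{hA})\to H_*(C^{hB})$ in group cohomology commutes with restriction to the trivial subgroup. For (b), the map $\phi^{hA}=\phi\otimes1$ commutes with $e_A$ and with the $\epsilon_i$. Since $C^{hA}$ is an iterated mapping cone, the five lemma shows that $\phi^{hA}$ is an isomorphism on $H^\infty$, and on $H_*$ whenever $\phi$ is. Both assertions follow. In (c), we have $D=\partial$.
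\end{proof}

We need one more map. If $A$ is a subgroup of $H^1(Y)$, then $C(Y)$ is free over $\F[A]$, and $1-a_1,\dots,1-a_k$ is a regular sequence in that ring. Taking the coefficient of $\epsilon_1\cdots\epsilon_k$ therefore gives a quasi-isomorphism
\begin{equation}\label{eq:q}
q\colon C(Y)^{hA}\to C(Y)/(1-a_1,\dots,1-a_k)
\end{equation}
of degree $k$.

\subsection{Behavior under a \texorpdfstring{$2$}{2}-handle}

\begin{proposition}\label{prop:transfer}
Let $V\colon Y\to Y'$ and $t$ be as in Proposition \ref{prop:double}. For any lattice $A$ with a homomorphism to $H^1(V)$,
\[
\delta(Y,A\oplus\gen{t})\le\delta(Y',A).
\]
\end{proposition}

\begin{proof}
Let $E=C(Y)^{h\gen t}$, which is the cone of $1-t$. By \ref{HF1}, $H^\infty(E)$ consists of two copies of $\F[U,U^{-1}]$ in gradings of opposite parity, and $e_{\gen t}$ is nonzero on it. So $e_{\gen t}$ is the only nonzero, grading-preserving, $U$-equivariant map $H^\infty(E)\to H^\infty(C(Y))$. By Proposition \ref{prop:double} and \eqref{eq:q}, $fgq$ is also such a map. Hence $fgq=e_{\gen t}$ on $H^\infty$.

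Now suppose that $x\in H_*(E^{hA})$ is homogeneous and $e_{\gen t}e_A(x)$ is non-torsion. The class $x'=(gq)^{hA}(x)\in H_*(C(Y')^{hA})$ has the same grading as $x$. Since $fe_A(x')=fgq\,e_A(x)$ is non-torsion, so is $e_A(x')$.
\end{proof}

\subsection{Relation with the twisted correction terms}

We recall \cite[Definition 3.4]{LR}. Let $A\subset H^1(Y)$ be a summand of rank $k$, with annihilator $A^\perp\subset H_1(Y)$, and let $M_A=\F[H^1(Y)/A]$. Suppose that
\begin{equation}\label{eq:standard}
\HFi(Y;M_A)\cong\Lambda^*(A)\otimes\F[U,U^{-1}]
\end{equation}
as a module over $\Lambda^*(H_1(Y)/A^\perp)\otimes\F[U,U^{-1}]$, where $H_1(Y)$ acts on the right side by contraction. Write $\QQ$ for the quotient of a module by the image of the $H_1$ action, and $\pi$ for the map $\HFi(Y;M_A)\to\HFp(Y;M_A)$. Then $d(Y;M_A)$ is the least grading in which $\QQ\HFi(Y;M_A)\to\QQ(\im\pi)$ is nonzero, and
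\[
\tilde d(Y;M_A)=d(Y;M_A)-k+\tfrac12b_1(Y).
\]
By exactness, $\QQ(\im\pi)$ is the quotient of $\QQ\HFi(Y;M_A)\cong\F[U,U^{-1}]$ by the image of $\HFm(Y;M_A)$. The highest grading of that image is therefore $d(Y;M_A)-2$.

\begin{proposition}\label{prop:compare}
If $A\subset H^1(Y)$ is a summand and $(C(Y),A)$ is standard, then \eqref{eq:standard} holds and $\tilde d(Y;M_A)=\delta(Y,A)$.
\end{proposition}

\begin{proof}
The target of \eqref{eq:q} is $\CFm(Y;M_A)$, up to the shift in grading. We claim that under $q$, a class $\zeta\in H_1(Y)$ acts on homology as $\sum_i\gen{a_i,\zeta}\epsilon_i$.

The twisted differential counts each disk $\phi$ with a weight $h(\phi)\in H^1(Y)$. The chain map $\mathcal A_\zeta$ that defines the action of $\zeta$ counts the same disks with the additional factor $\gen{h(\phi),\zeta}$ \cite[Section 5]{JM}. Following the idea of \cite[Remark 5.2]{JM}, define an $\F[U]$-linear map $\nabla$ on $C(Y)$ by $\nabla(h\mathbf x)=\gen{h,\zeta}\,h\mathbf x$, for $h\in H^1(Y)$ and $\mathbf x$ a Heegaard Floer generator. Then
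\[
\partial\nabla+\nabla\partial=\mathcal A_\zeta
\qquad\text{and}\qquad
a_i\nabla+\nabla a_i=\gen{a_i,\zeta}\,a_i,
\]
so on $C(Y)^{hA}$ we have
\[
D\nabla+\nabla D=\mathcal A_\zeta+\sum_i\gen{a_i,\zeta}\,a_i\epsilon_i.
\]
The map $q$ commutes with $\mathcal A_\zeta$ and with the $a_i$, and the $a_i$ act trivially on its target. This proves the claim.

Since $A$ is a summand, $H_1(Y)/A^\perp$ has a basis dual to the $a_i$, and this basis acts as $\epsilon_1,\dots,\epsilon_k$. Standardness now gives \eqref{eq:standard}, because $\Lambda^*(A)$ is free of rank one under contraction. As $e_A\epsilon_i=0$, standardness also shows that $e_A$ induces an isomorphism from $\QQ\HFi(Y;M_A)$ to $H^\infty(C(Y))$. So $e_A(x)$ is non-torsion exactly when $q(x)$ has nonzero image in $\QQ\HFi(Y;M_A)$. Comparing gradings, we obtain
\[
d(Y;M_A)-2=\delta(Y,A)+k-\bigl(2+\tfrac12b_1(Y)\bigr).\qedhere
\]
\end{proof}

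\section{Cross-sections of the infinite cyclic cover}\label{sec:cross}

\subsection{Topological preliminaries}

From now on, $X$ is an oriented homology $S^1\times S^3$, the map $p\colon\tilde X\to X$ is its infinite cyclic cover, and $\tau$ generates the deck group. Since $H^2(X;\Z/2)=0$, we may choose a spin structure on $X$. It induces $\spincs_X$, and we use its pullback on all submanifolds of $\tilde X$. The first lemma is classical \cite{Milnor}.

\begin{lemma}\label{lem:milnor}
The space $H_2(\tilde X;\Q)$ is finite-dimensional. If $\kk$ is $\Z$ or a field, then $p_*\colon H_3(\tilde X;\kk)\to H_3(X;\kk)\cong\kk$ is an isomorphism.
\end{lemma}

\begin{proof}
The exact sequence
\[
\cdots\to H_i(\tilde X;\kk)\xrightarrow{\tau-1}H_i(\tilde X;\kk)\xrightarrow{p_*}H_i(X;\kk)\to H_{i-1}(\tilde X;\kk)\to\cdots
\]
shows that $\tau-1$ is onto for $i=1,2$. These groups are finitely generated over $\kk[\tau^{\pm1}]$, so $\tau-1$ is also injective on them, and $p_*$ is onto for $i=3$. If $\kk$ is a field, it follows that $H_1(\tilde X;\kk)$ and $H_2(\tilde X;\kk)$ are torsion modules, hence finite-dimensional. Duality and universal coefficients then give
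\[
H_3(\tilde X;\kk)\cong H^1(X;\kk[\tau^{\pm1}])\cong\Ext^1_{\kk[\tau^{\pm1}]}(\kk,\kk[\tau^{\pm1}])\cong\kk.
\]
Finally, $H_3(\tilde X)\cong H^1_c(\tilde X)$ is torsion-free of rank one and maps onto $\Z$.
\end{proof}

Fix a generator $y\in H_3(X)$. A \emph{cross-section} of $\tilde X$ will mean a closed, connected, oriented, smoothly embedded $3$-manifold $Y$ with $p_*[Y]=y$. A cross-section of $X$ in the class $y$ lifts to one, since its loops have zero intersection number with it.

A cross-section $Y$ is homologous to its distant translates, so it has zero intersection number with every loop and separates $\tilde X$. Write $\tilde X=L_Y\cup_YR_Y$, where $Y=\partial L_Y$ as an oriented manifold. Since $[Y]\ne0$, each side contains one of the two ends of $\tilde X$. Intersecting with a line that joins the ends shows that the end in $L_Y$ is determined by $y$. Choose $\tau$ to translate away from this end. For any compact set and all large $n$, the map $\tau^n$ carries the set into the interior of $R_Y$, and $\tau^{-n}$ carries it into the interior of $L_Y$.

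As in \cite{LR}, we write $Y_1\prec Y_2$ if $Y_2$ lies in the interior of $R_{Y_1}$. In that case $R_{Y_1}\cap L_{Y_2}$ is a compact, connected cobordism from $Y_1$ to $Y_2$. Put $A_Y=H^1_c(L_Y)$.

\begin{lemma}\label{lem:summand}
Restriction identifies $A_Y$ with a summand of $H^1(Y)$, namely the Poincar\'e dual of the kernel of $H_2(Y)\to H_2(L_Y)$.
\end{lemma}

\begin{proof}
The restriction map is dual to the boundary map $H_3(L_Y,Y)\to H_2(Y)$, so its image is as stated. For any $\kk$ we have $H_4(\tilde X,L_Y;\kk)\cong H^0_c(R_Y;\kk)=0$. Thus $H_3(L_Y;\kk)$ injects into $H_3(\tilde X;\kk)$, and it is generated by $[Y]$ by Lemma \ref{lem:milnor}. For $\kk=\Z$, this shows that the boundary map is injective. For $\kk$ a finite prime field, it shows that every class in $H_3(L_Y;\kk)$ is integral. Hence $H_2(L_Y)$ is torsion-free, and the kernel is a summand.
\end{proof}

\begin{lemma}\label{lem:handle}
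Suppose that the cobordism between $Y_1\prec Y_2$ is a single $2$-handle, with attaching circle $J_1\subset Y_1$ and belt circle $J_2\subset Y_2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some $i$, the circle $J_i$ has infinite order in $H_1(Y_i)$.
\item If $J_1$ has infinite order, then $\gen{t,J_1}\ne0$ for some $t\in A_{Y_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:milnor}, some compact set carries all of $H_2(\tilde X;\Q)$, and then so does each of its translates. Every class in $H_2(\tilde X)$ thus has a nonzero multiple that is represented in the interior of $R_{Y_2}$, disjointly from the handle.

If both circles had finite order, multiples of the core and the cocore would cap off in $Y_1$ and $Y_2$ to cycles with nonzero intersection number. This is impossible, because a multiple of the first is homologous to a cycle disjoint from the second. This proves (a).

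For (b), choose $S\in H_2(Y_1)$ with $S\cdot J_1\ne0$. After passing to a multiple, we may assume that $S$ is homologous in $\tilde X$ to a cycle $S'$ in the interior of $R_{Y_2}$. By the Mayer--Vietoris sequence, some $T\in H_2(Y_1)$ is homologous to $S$ in $L_{Y_1}$ and to $S'$ in $R_{Y_1}$. The core of the handle is a disk in $R_{Y_1}$ that bounds $J_1$ and misses $S'$, so $T\cdot J_1=0$. By Lemma \ref{lem:summand}, we may take $t$ to be the dual of $S-T$.
\end{proof}

\subsection{Comparing two cross-sections}

\begin{proposition}\label{prop:monotone}
Let $W$ be the cobordism between cross-sections $Y_1\prec Y_2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any lattice $A$ with a homomorphism to $H^1(W)$, the pair $(C(Y_1),A)$ is standard if and only if $(C(Y_2),A)$ is.
\item $\delta(Y_1,A_{Y_1})\le\delta(Y_2,A_{Y_2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Decompose $W$ into $1$-, $2$-, and $3$-handles, attached in that order. The intermediate levels are connected, so they are cross-sections, and we may assume that there is just one handle. Write $A_i=A_{Y_i}$. Restriction from $L_{Y_2}$ gives homomorphisms $A_2\to H^1(W)$ and $A_2\to A_1$, which induce the same map to $H^1(Y_1)$.

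There is a grading-preserving, $H^1(W)$-equivariant chain map between $C(Y_1)$ and $C(Y_2)$, in one direction or the other, which is an isomorphism on $H^\infty$. Indeed, by Lemma \ref{lem:handle}(a), we are in one of the following cases.
\begin{enumerate}
\item The handle has index $1$ or $3$. Then \ref{HF4}, applied to $W$ or its reverse, gives a quasi-isomorphism.
\item It has index $2$, and $J_2$ has infinite order. Then Proposition \ref{prop:double}, applied to the reverse of $W$, gives $f\colon C(Y_1)\to C(Y_2)$.
\item It has index $2$, and $J_1$ has infinite order. Then Proposition \ref{prop:double}, applied to $W$, gives $f\colon C(Y_2)\to C(Y_1)$.
\end{enumerate}
Part (a) now follows from Lemma \ref{lem:formal}(b). In cases (1) and (2), parts (a) and (b) of that lemma give
\[
\delta(Y_1,A_1)\le\delta(Y_1,A_2)\le\delta(Y_2,A_2).
\]
In case (3), choose $t\in A_1$ as in Lemma \ref{lem:handle}(b). Lemma \ref{lem:formal}(a) and Proposition \ref{prop:transfer} then give
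\[
\delta(Y_1,A_1)\le\delta(Y_1,A_2\oplus\gen t)\le\delta(Y_2,A_2).\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

We can now prove Theorem \ref{thm:intro} in the form given in \cite[Section 4.3]{LR}.

\begin{theorem}\label{thm:main}
Let $X$ be an oriented homology $S^1\times S^3$, and let $y$ generate $H_3(X)\cong H_3(\tilde X)$. For every cross-section $Y\subset\tilde X$ in the class $y$, the summand $A_Y=H^1_c(L_Y)$ satisfies \eqref{eq:standard}, so that $\tilde d(Y,\spincs_X;M_{A_Y})$ is defined. This number is the same for all such $Y$. It is unchanged by orientation-preserving diffeomorphisms of the pair $(X,y)$.
\end{theorem}

\begin{proof}
Represent a basis of $A_Y$ by compactly supported cocycles on $L_Y$. For large $n$, the cross-section $Y_0=\tau^{-n}Y\prec Y$ misses their supports, so $A_Y$ acts trivially on $C(Y_0)$. By \ref{HF1} and Lemma \ref{lem:formal}(c), the pair $(C(Y_0),A_Y)$ is standard. By Proposition \ref{prop:monotone}(a), so is $(C(Y),A_Y)$. Proposition \ref{prop:compare} now gives \eqref{eq:standard}, together with
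\[
\tilde d(Y,\spincs_X;M_{A_Y})=\delta(Y,A_Y).
\]

Let $Y'$ be a second cross-section. For large $n$ we have $Y'\prec\tau^nY$. The map $\tau^n$ preserves the spin structure and carries $L_Y$ to $L_{\tau^nY}$, so Proposition \ref{prop:monotone}(b) gives
\[
\delta(Y',A_{Y'})\le\delta(\tau^nY,A_{\tau^nY})=\delta(Y,A_Y).
\]
Exchanging $Y$ and $Y'$ proves equality. Finally, an orientation-preserving diffeomorphism of pairs $(X,y)\to(X',y')$ lifts to the infinite cyclic covers. The lift carries a cross-section $Y$, its side $L_Y$, and $\spincs_X$ to the corresponding objects for $(X',y')$.
\end{proof}

\end{document}
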